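\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Rips}{\operatorname{Rips}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\di{\partial}
\def\eps{\varepsilon}
\def\DC{\xrightarrow{DC}}
\numberwithin{equation}{section}

\title[A cocycle proof of the footprint theorems]{A cocycle proof of the footprint theorems for geodesic circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Virk proved that a suitably isolated geodesic circle $\alpha$ in a geodesic surface leaves footprints in persistent homology. These are the odd-dimensional bars of $\alpha$ itself and, if $\alpha$ is homologous to a combination of distant loops that are no longer, a two-dimensional bar born at $|\alpha|/3$. We give a short proof of both results.

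One chain map splits off the odd-dimensional bars and also produces an integral cocycle detecting the two-dimensional bar. The bound on the death of that bar is the usual prism formula, applied to a reparametrized homotopy. The two-dimensional theorem is obtained under weaker hypotheses and from textbook homology theory alone.
\end{abstract}

\maketitle

\section{Introduction}

Persistent homology can be non-trivial in dimensions where the underlying space has no homology. The basic example is due to Adamaszek and Adams \cite{AA}: as the scale grows, the Rips complexes of a circle run through the homotopy types of all odd-dimensional spheres. In \cite{V} Virk turned this phenomenon into a method for finding closed geodesics. He called the classes that a subspace generates in the persistent homology of the ambient space its footprints.

In this paper we reprove his two main theorems on an isolated geodesic circle $\alpha$ in a geodesic surface $X$:
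\begin{itemize}
\item In dimensions at least two, and up to the isolation scale $D$, the persistent homology of $\alpha$ is a direct summand of that of $X$ (\cite[Theorem 4.5]{V}, our Theorem \ref{ThmHigh}).
\item If $\alpha$ is homologous to a combination of distant loops of length at most $|\alpha|$, a two-dimensional class is born at $|\alpha|/3$ and survives to $D$. Its death is bounded by a third of the height of a homotopy from $\alpha$ to a shorter geodesic circle (\cite[Theorem 7.1]{V}, our Theorem \ref{ThmTwo}).
\end{itemize}

Most of the work in \cite{V} goes into the second theorem. Non-triviality and the time of birth are established there by two Mayer--Vietoris arguments, which rest on Hausmann's crushing theorem \cite{Haus} and on the theory of sampled loops from \cite{V1}. For the death bound, the homotopy is cut into thin cylinders, each with its own triangulated lids. Neighbouring lids are then compared by a uniqueness lemma, which rests on \cite{AA}.

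We replace all of this by two observations.
\begin{enumerate}
\item There is an integral $2$-cocycle on $\Rips(X,D)$ that vanishes on small triangles and on triangles far from $\alpha$, and takes the value $1$ on the lid of $\alpha$ (Proposition \ref{PropCocycle}). A single evaluation gives non-triviality, the time of birth and the direct summand.
\item A homotopy can be reparametrized so that one fixed lid fits all of its loops (Lemma \ref{LemBalance}). Then there are no lids to compare, and the prism over that lid is the required nullhomology.
\end{enumerate}
As a by-product, the collar of width $3D/2$ required in \cite{V} shrinks to width $D$, and the direct summand needs no tameness assumption.

\textbf{Related work}:
The lid of a loop, the cycle assembled from lids, and the idea of sliding lids along a homotopy come from \cite{V}. The closest predecessor of our cocycle is Virk's local winding number \cite{VS}, which adds up the winding numbers of geodesic triangles near $\alpha$. Under different hypotheses it detects the same cycle on a range of scales supplied by a compactness argument. The detection theorem of \cite{VS} contains no bound on the death. Globally defined $1$-Lipschitz retractions are used to embed persistence diagrams in \cite{VC}, and to transfer critical scales in \cite{MW}. Our chain map is a relative version of that device.

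\medskip

Section \ref{SectPre} fixes notation. Section \ref{SectDC} constructs the chain map, and Section \ref{SectHigh} deduces the first theorem. Section \ref{SectNull} deals with lids and homotopies, and Section \ref{SectTwo} proves the second theorem. Section \ref{SectBdry} is a supplement, which justifies an identification that \cite{V} treats as part of the hypotheses.

\section{Preliminaries}
\label{SectPre}

Let $(X,d)$ be a metric space. Subsets carry the restricted metric, and $N(A,r)$ is the open $r$-neighborhood of $A$. A \textbf{geodesic surface} is a surface with a metric in which any two points $x,y$ are joined by a path of length $d(x,y)$. A \textbf{geodesic circle} is an isometrically embedded circle with its arc-length metric.

Loops are maps $\RR/\ZZ\to X$, and $|\gamma|$ is the length of $\gamma$. The \textbf{height} of a homotopy of loops is the supremum of their lengths. The \textbf{homotopy height} between two loops is the infimum of the heights of homotopies between them. The loops named $\alpha$, $\beta$, $\beta_i$ are parametrized at constant speed, which affects neither homology classes nor homotopy heights. We assume nothing about the parametrization of the intermediate loops of a homotopy.

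The \textbf{Rips complex} $\Rips(Y,r)$ consists of the finite subsets of $Y$ of diameter less than $r$. We use oriented chains, in which a tuple with a repeated vertex is zero. For an Abelian group $G$ we abbreviate
$$
H_k^r(Y)=H_k(\Rips(Y,r);G),
$$
and likewise for pairs. The \textbf{bonding maps} $i_{r,s}\colon H_k^r(Y)\to H_k^s(Y)$ are induced by inclusions. Since chains are finite, $H_k^s(Y)$ is the direct limit of the groups $H_k^r(Y)$ with $r<s$. Direct sum decompositions of a family $\{H_k^r(Y)\}_r$ are required to respect the bonding maps.

Suppose $G$ is a field. The \textbf{interval module} $G_J$ equals $G$ at scales in the interval $J$ and $0$ elsewhere, with identity bonding maps within $J$. A family is \textbf{q-tame} if $i_{r,s}$ has finite rank whenever $r<s$.

Beyond basic homology theory \cite{Hat} we quote one result. It is used only for the case $k=2$ of Theorem \ref{ThmHigh}, where it says that there is nothing to prove.

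\begin{Thm}[\cite{AA}]
\label{ThmAA}
For every $r>0$, the Rips complex of a geodesic circle at scale $r$ is contractible or homotopy equivalent to an odd-dimensional sphere.
\end{Thm}

\section{Deformation contractions and a chain map}
\label{SectDC}

A \textbf{deformation contraction} $Y\DC A$ is a strong deformation retraction of $Y$ onto $A$ during which the distance between any two points is non-increasing. The following is \cite[Definition 4.1]{V}.

\begin{Def}
\label{DefIso}
Let $0<D_1\le D_2$. A geodesic circle $\alpha$ in a geodesic surface $X$ is \textbf{$DC(D_1,D_2)$ isolated} if it has closed neighborhoods $N_1\subset N_2$ such that:
\begin{enumerate}
\item $N_1$ and $N_2$ are annuli;
\item $N(N_1,D_2)\subset N_2$;
\item $\di N_1$ is the union of two circles $\alpha_1,\alpha_2$ at distance at least $D_1$;
\item $\Rips(\alpha_i,r)\simeq S^1$ for $i=1,2$ and all $r<D_1$;
\item $N_2\setminus\Int N_1\DC\di N_1$ and $N_1\DC\alpha$.
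\end{enumerate}
We write $DC(D)$ for $DC(D,D)$. Clearly $DC(D,3D/2)$ implies $DC(D)$.
\end{Def}

For the rest of this section $\alpha$ is $DC(D)$ isolated. We need only the final maps of the deformations in (5); compare \cite[Lemma 4.3]{V}.

\begin{Lem}
\label{LemRetr}
There are $1$-Lipschitz retractions $\rho\colon N_1\to\alpha$ and $p\colon N_2\to N_1$ with $p(N_2\setminus\Int N_1)\subset\di N_1$.
\end{Lem}

\begin{proof}
Take the final maps in (5), and extend the one onto $\di N_1$ by the identity of $N_1$. If $x\in N_2\setminus N_1$ and $y\in N_1$, a geodesic from $x$ to $y$ contains a point $y'\in\di N_1$. Hence $d(p(x),y)\le d(p(x),y')+d(y',y)\le d(x,y')+d(y',y)=d(x,y)$.
\end{proof}

Let $r\le D$. A simplex of $\Rips(X,r)$ with a vertex in $\Int N_1$ lies in $N_2$. We may therefore define
\begin{equation}
\label{EqPhi}
\Phi(\sigma)=
\begin{cases}
p(\sigma), & \text{if $\sigma$ has a vertex in $\Int N_1$},\\
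0, & \text{otherwise}.
\end{cases}
\end{equation}

\begin{Lem}
\label{LemPhi}
Formula \eqref{EqPhi} defines a chain map
$$
\Phi\colon C_*(\Rips(X,r))\to C_*(\Rips(N_1,r))/C_*(\Rips(\di N_1,r)).
$$
It commutes with changes of scale, and on chains in $N_1$ it is the quotient map.
\end{Lem}

\begin{proof}
The retraction $p$ sends simplices in $N_2\setminus\Int N_1$ into $\di N_1$, hence to zero in the quotient. So $\Phi$ agrees with the chain map $p$ on $\Rips(N_2,r)$ and with the chain map $0$ on $\Rips(X\setminus\Int N_1,r)$. These two subcomplexes cover $\Rips(X,r)$. The formula does not involve $r$, and $p$ fixes $N_1$.
\end{proof}

In \cite{V}, condition (4) is used with the understanding that $S^1$ is the circle $\alpha_i$ itself, at all scales at once. Under that reading the next lemma is immediate. Section \ref{SectBdry} derives it from the literal wording of (4).

\begin{Lem}
\label{LemBdry}
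For $0<r\le D$ the inclusion $\Rips(\di N_1,r)\hookrightarrow\Rips(\di N_1,D)$ induces an isomorphism on $H^1(\,\cdot\,;\ZZ)$.
\end{Lem}

\section{Footprint detection in higher dimensions}
\label{SectHigh}

\begin{Thm}[{\cite[Theorem 4.5]{V}}]
\label{ThmHigh}
Let $\alpha$ be a $DC(D)$ isolated geodesic circle in a geodesic surface $X$, let $G$ be an Abelian group, and let $k\ge2$. Then the inclusion embeds $\{H_k^r(\alpha)\}_{r\le D}$ as a direct summand of $\{H_k^r(X)\}_{r\le D}$.
\end{Thm}

\begin{proof}
For $k=2$ the summand is zero by Theorem \ref{ThmAA}, so let $k\ge3$. By conditions (3) and (4), and a direct limit if $r=D$, both $H_k^r(\di N_1)$ and $H_{k-1}^r(\di N_1)$ vanish. Thus $j\colon H_k^r(N_1)\to H_k^r(N_1,\di N_1)$ is an isomorphism. By Lemma \ref{LemPhi},
$$
\rho_*\,j^{-1}\,\Phi_*\colon H_k^r(X)\to H_k^r(\alpha)
$$
is a left inverse of the inclusion-induced map and commutes with the bonding maps.
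\end{proof}

\begin{Rem}
The same formula applies in the abstract framework of \cite[Theorem 5.3]{V}, where $X$ is a metric space and $N_2\DC N_1\DC Z$. A trajectory of a deformation contraction stops on reaching the target, so the final maps are as in Lemma \ref{LemRetr}. Two of the hypotheses there are that $H_k^r(\di N_1)\to H_k^r(N_1)$ and the Mayer--Vietoris map $\di_{MV}\colon H_k^r(X)\to H_{k-1}^r(N_2\setminus\Int N_1)$ vanish. The first makes $j$ injective. The second puts the image of $\Phi_*$ inside that of $j$, because $\di\Phi_*=p_*\di_{MV}$. So $\rho_*j^{-1}\Phi_*$ splits off $\{H_k^r(Z)\}_r$ over the scales at which these hypotheses hold.

In \cite{V} they are imposed only where $H_k^r(Z)\ne0$, and the splitting need not extend compatibly to the other scales. For example, let $X\subset\RR^2$ be the boundary of $([-10,0]\times[-5,5])\cup([0,10]\times[-\frac12,\frac12])$ with the Euclidean metric. Let $Z,N_1,N_2$ be its parts with first coordinate at most $1,2,5$, and take $k=1$ and $r\in[1,2]$. Then $H_1^1(Z)=0$, yet the class of $Z$ that closes up at scale $2$ equals in $X$ the class of the whole curve, which exists at scale $1$.
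\end{Rem}

\section{Nullhomologies of loops and of homotopies}
\label{SectNull}

Call the arcs $[0,\frac13]$, $[\frac13,\frac23]$, $[\frac23,1]$ the \textbf{thirds} of $\RR/\ZZ$. For $m\ge2$ put $v_j=j/(3m)\in\RR/\ZZ$, and define the \textbf{polygon} $L_m$ and its \textbf{lid} $F_m$ by
$$
L_m=\sum_{j=0}^{3m-1}[v_j,v_{j+1}],\qquad
F_m=[v_0,v_m,v_{2m}]+\sum_{i=0}^{2}\ \sum_{j=im}^{(i+1)m-1}[v_{im},v_j,v_{j+1}].
$$
The lid is a central triangle with a fan over each third. The boundaries of the fans telescope, so $\di F_m=L_m$. Moreover,
\begin{equation}
\label{EqThird}
\text{any two vertices of a triangle of $F_m$ lie in a common third.}
\end{equation}
Applying a loop $\gamma$ to the vertices gives chains $\gamma(L_m)$ and $\gamma(F_m)$. If $\gamma$ has constant speed, the triangles of $\gamma(F_m)$ have diameter at most $|\gamma|/3$ by \eqref{EqThird}.

We would like all loops of a homotopy to have constant speed. This cannot always be arranged, since length need not vary continuously. The length of an inscribed $n$-gon does vary continuously, and that is enough.

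\begin{Lem}
\label{LemBalance}
Suppose geodesic circles $\alpha$ and $\beta$ are joined by a homotopy $H$ of height $h<3q$. Then they are joined by a homotopy $K$ in which every loop $K_t$ maps every third to a set of diameter less than $q$.
\end{Lem}

\begin{proof}
Let $\eps=(q-h/3)/3$. By uniform continuity choose $n$ so that every piece $H_t([\frac jn,\frac{j+1}n])$ has diameter less than $\eps$. Give this piece the weight
$$
e_j(t)=d\big(H_t(\tfrac jn),H_t(\tfrac{j+1}n)\big)+\tfrac{\eps}{n},\qquad 0\le j<n.
$$
The weights are positive and continuous in $t$, and their sum $E(t)$ is at most $h+\eps$. Let $K_t$ be $H_t$ reparametrized, affinely on each piece, so that the $j$-th piece takes time $e_j(t)/E(t)$. Then $K$ is continuous. On a constant-speed geodesic circle all weights are equal, so $K_0=\alpha$ and $K_1=\beta$.

Between two times in the same third, $K_t$ traverses at most two incomplete pieces, and complete pieces of total weight at most $E(t)/3$. The distance between the two corresponding points is thus at most $2\eps+(h+\eps)/3<q$.
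\end{proof}

\begin{Prop}
\label{PropDeath}
Suppose a geodesic circle $\alpha$ is homotopic to a shorter geodesic circle $\beta$, and $3q$ exceeds the homotopy height between them. Then there are $m\ge2$ and an integral $2$-chain $c$ in $\Rips(X,|\alpha|/3)$ such that $\alpha(F_m)-c$ is a boundary in $\Rips(X,q)$.
\end{Prop}

\begin{proof}
Take $K$ from Lemma \ref{LemBalance}, and write $I_i=[\frac im,\frac{i+1}m]$ for $0\le i<m$. By compactness we can choose $m$ so large that:
\begin{itemize}
\item $K(I_i\times T)$ has diameter less than $q$ for every $i$ and every third $T$;
\item $K(I_i\times[v_j,v_{j+1}])$ has diameter less than $|\alpha|/3$ for all $i,j$.
\end{itemize}
Recall that the prism operator between two vertex maps $f,f'$ sends a simplex $[x_0,\dots,x_k]$, listed in a fixed order of the vertices, to
$$
\sum_{l=0}^k(-1)^l[f(x_0),\dots,f(x_l),f'(x_l),\dots,f'(x_k)],
$$
and is a chain homotopy from $f$ to $f'$. Let $P$ be the sum over $i$ of the prism operators between $K_{i/m}$ and $K_{(i+1)/m}$. Then
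$$
\di P(F_m)+P(L_m)=\beta(F_m)-\alpha(F_m).
$$
By the first condition and \eqref{EqThird}, $P(F_m)$ lies in $\Rips(X,q)$. By the second, $P(L_m)$ lies in $\Rips(X,|\alpha|/3)$. So does $\beta(F_m)$, because $|\beta|<|\alpha|$. Take $c=\beta(F_m)-P(L_m)$.
\end{proof}

\section{The two-dimensional footprint}
\label{SectTwo}

Throughout this section $X$ is a geodesic surface, $\alpha$ is a $DC(D)$ isolated geodesic circle, and
$$
\lambda=|\alpha|/3<D.
$$
Below the scale $\lambda$ one can count how often a cycle in $N_1$ winds around $\alpha$. On $\di N_1$ this count remains possible up to the scale $D$. The next cocycle is the obstruction to extending it over all of $\Rips(N_1,D)$.

\begin{Prop}
\label{PropCocycle}
There is an integral $2$-cocycle $\Omega$ on $\Rips(X,D)$ such that:
\begin{enumerate}
\item[(i)] $\Omega$ vanishes on triangles of diameter less than $\lambda$;
\item[(ii)] $\Omega$ vanishes on triangles with no vertex in $\Int N_1$;
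\item[(iii)] $\Omega(\alpha(F_m))=1$ for every $m\ge2$.
\end{enumerate}
\end{Prop}

\begin{proof}
If $s,t\in[0,1)$ and $d(\alpha(s),\alpha(t))<\lambda$, then $s-t$ differs by less than $1/3$ from a unique integer, which we call $\omega(\alpha(s),\alpha(t))$. Around a triangle the three differences add up to $0$. The sum of the three integers therefore has absolute value less than $1$, and so vanishes. Thus $\omega$ is a $1$-cocycle on $\Rips(\alpha,\lambda)$. Also $\omega(\alpha(L_m))=1$, as only the last edge contributes.

The pullback $\rho^*\omega$ is a cocycle on $\Rips(N_1,\lambda)$. Its restriction to $\Rips(\di N_1,\lambda)$ extends to a cocycle on $\Rips(\di N_1,D)$. Indeed, Lemma \ref{LemBdry} gives an extension up to a coboundary, and coboundaries extend because the two complexes have the same vertices.

Let $w$ be the $1$-cochain on $\Rips(N_1,D)$ that equals $\rho^*\omega$ on edges shorter than $\lambda$, equals this extension on edges in $\di N_1$, and is zero on all other edges. Its coboundary $\delta w$ vanishes on $\Rips(\di N_1,D)$, so by Lemma \ref{LemPhi}
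$$
\Omega=\delta w\circ\Phi
$$
is a well-defined cocycle. Property (i) holds because $p$ is $1$-Lipschitz and $\delta w$ vanishes on $\Rips(N_1,\lambda)$. Property (ii) holds by \eqref{EqPhi}. Finally,
\[
\Omega(\alpha(F_m))=w(\alpha(L_m))=\omega(\alpha(L_m))=1.\qedhere
\]
\end{proof}

\begin{Thm}[{\cite[Theorem 7.1]{V}}]
\label{ThmTwo}
Let $G$ be an Abelian group. Assume that
$$
g[\alpha]=g_1[\beta_1]+\dots+g_k[\beta_k]\quad\text{in } H_1(X;G),
$$
where $g,g_i\in G$, $g\neq0$, and the $\beta_i$ are loops of length at most $|\alpha|$ disjoint from $N_1$.
\begin{enumerate}
\item There are non-zero classes $Q_r\in H_2^r(X)$, $r\in(\lambda,D]$, such that:
\begin{enumerate}
\item $i_{r,s}(Q_r)=Q_s$ whenever $\lambda<r<s\le D$;
\item no $Q_r$ lies in the image of $i_{q_0,r}$ for any $q_0\le\lambda$;
\item if we are also given a shorter geodesic circle $\beta$ homotopic to $\alpha$, and $q_3$ with $3q_3$ larger than the homotopy height between them, then the classes can be chosen so that, in addition, $i_{r,q_3}(Q_r)=0$ for all $r\in(\lambda,D]$. In this case necessarily $q_3>D$.
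\end{enumerate}
\item If $G$ is a field, the classes $Q_r$ span a direct summand $G_{(\lambda,D]}$ of $\{H_2^r(X)\}_{r\le D}$.
\end{enumerate}
\end{Thm}

\begin{proof}
\textbf{Proof of (1).}
Represent each of the loops $\alpha,\beta_i$ by the singular cycle formed by its three thirds. By assumption $g\alpha-\sum g_i\beta_i$ bounds a singular $2$-chain. Subdivide this chain barycentrically $n\ge1$ times, until all its simplices have diameter less than $\lambda$, and replace each simplex by its tuple of vertices. Both operations commute with $\di$. With $m=2^n$ we obtain a chain $c$ in $\Rips(X,\lambda)$ whose boundary is $g\,\alpha(L_m)-\sum g_i\,\beta_i(L_m)$. Hence
$$
z=g\,\alpha(F_m)-\sum_{i=1}^k g_i\,\beta_i(F_m)-c
$$
is a cycle. If $\beta$ and $q_3$ are given, take instead
$$
z=g\,(\alpha(F_m)-c),
$$
with $m$ and $c$ from Proposition \ref{PropDeath} for $q=q_3$.

In both cases all triangles of $z$ have diameter at most $\lambda$. So $z$ defines a class $Q_r\in H_2^r(X)$ for every $r>\lambda$, and (a) holds. Since $\Omega$ is integral, it induces homomorphisms $\Omega\colon H_2^r(X)\to G$ for $r\le D$, compatible with the bonding maps. Proposition \ref{PropCocycle} gives
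\begin{equation}
\label{EqEval}
\Omega(Q_r)=g\ \text{ for } \lambda<r\le D,\qquad \Omega=0\ \text{ on } H_2^r(X)\ \text{ for } r\le\lambda.
\end{equation}
This proves (b) and shows that $Q_r\ne0$. In the second case $z$ bounds in $\Rips(X,q_3)$, which forces $q_3>D$ and proves (c).

\textbf{Proof of (2).}
By (a), sending $1$ to $Q_r$ defines a morphism $G_{(\lambda,D]}\to\{H_2^r(X)\}_{r\le D}$. By \eqref{EqEval}, $g^{-1}\Omega$ is a morphism in the opposite direction and is a left inverse.
\end{proof}

\begin{Rem}
Three points in the wording of \cite[Theorem 7.1]{V} have been made explicit above.
\begin{itemize}
\item For $\alpha$ to define a class with coefficients in $G$, a coefficient $g$ must be chosen. For a ring one takes $g=1$.
\item The right endpoint of the bar in part (2) is printed there with an undefined symbol $w'$. By (1a) the bar reaches the end of the range of scales, so on the range $r<D$ used there it is $G_{(\lambda,D)}$.
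\item The data $\beta$ and $q_3$ are fixed before the classes are chosen. This is how \cite{V} uses them: $q_3$ recurs in its part (2), and its proof of (c) rebuilds the cycle from a homotopy selected for $\beta$ and $q_3$. Rebuilding can change the class. On a torus, for instance, the two annuli between $\alpha$ and $\beta$ differ by the fundamental class.
\end{itemize}
\end{Rem}

Under the hypotheses of part (2) of Virk's theorem, linear algebra provides one family that serves all $\beta$ and $q_3$ at once, and it locates the whole bar. We claim this additional uniformity only in that setting.

\begin{Cor}
Let $G$ be a field and let $\{H_2^r(X)\}_{r>0}$ be q-tame. Suppose the infimum $h$ of the homotopy heights between $\alpha$ and shorter geodesic circles is finite. Then $\{H_2^r(X)\}_{r>0}$ has a direct summand $G_{(\lambda,\mu]}$ with $D\le\mu\le h/3$. Its generator satisfies (a), (b) and (c) for all $\beta$ and $q_3$ simultaneously.
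\end{Cor}

\begin{proof}
Let $W\subset H_2^D(X)$ consist of the classes of cycles whose triangles have diameter at most $\lambda$. It is finite-dimensional by tameness. Put $W_s=W\cap\ker i_{D,s}$ and $\mu=\inf\{s\ge D\mid\Omega(W_s)\ne0\}$. Propositions \ref{PropDeath} and \ref{PropCocycle} give $\mu\le h/3$. The nested spaces $W_s$ stabilize as $s$ decreases to $\mu$, so one such cycle $z$ has $\Omega(z)=1$ and bounds at every scale $s>\mu$.

On the other hand $\Omega(W_\mu)=0$, since $W_D=0$ and a cycle bounding at scale $\mu$ bounds at a smaller scale. Hence $\Omega|_W$ descends to $i_{D,\mu}(W)$ and extends to a functional $\psi$ on $H_2^\mu(X)$. This functional is $1$ on $z$ and vanishes on the image of $H_2^\lambda(X)$. The maps $\psi\circ i_{r,\mu}$ therefore split off the copy of $G_{(\lambda,\mu]}$ generated by $z$.
\end{proof}

\section{A supplement on the boundary loops}
\label{SectBdry}

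Taken literally, condition (4) of Definition \ref{DefIso} gives only an abstract homotopy equivalence at each scale. We check that the generator must be $\alpha_i$ itself. The first step adapts an observation of Chambers, de Silva, Erickson and Ghrist \cite{CS} on crossing edges in the plane.

\begin{proof}[Proof of Lemma \ref{LemBdry}]
Fix $i$ and $r<D$, and put $R=\Rips(\alpha_i,r)$. Call a polygon running once along $\alpha_i$ \textbf{fine} if its vertices cut $\alpha_i$ into arcs of diameter less than $r$. By common refinement, all fine polygons with a given orientation represent the same class $f\in H_1(R;\ZZ)\cong\ZZ$.

It suffices to show that $f$ is a generator. The bonding maps on $H_1$ are then isomorphisms below $D$, and up to $D$ by a direct limit. The lemma follows from condition (3) and $H^1=\operatorname{Hom}(H_1,\ZZ)$.

Fix an edge $[a,b]$ of $R$, and let $U,V$ be the components of $\alpha_i\setminus\{a,b\}$. Call a simplex \textbf{crossing} if it meets both $U$ and $V$.

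\textbf{Step 1.} \emph{If $\sigma$ is crossing, the full subcomplex $R_\sigma$ on $\sigma\cup\{a,b\}$ is a cone.}
Let $x\in\sigma\cap U$ and $y\in\sigma\cap V$. Geodesics from $a$ to $b$ and from $x$ to $y$ lie in $N_2$. Their images under $p$ are paths of length less than $r$ in the annulus $N_1$. Their endpoints alternate on one boundary circle, so the paths meet. Exchanging their ends at a common point gives
$$
d(x,a)+d(y,b)<2r,\qquad d(x,b)+d(y,a)<2r.
$$
Suppose neither $a$ nor $b$ is an apex of $R_\sigma$. By symmetry we may assume that a vertex of $\sigma\cap U$ is not adjacent to $a$. Then all of $\sigma\cap V$ is adjacent to $b$. So a vertex of $\sigma\cap U$ is not adjacent to $b$, and all of $\sigma\cap V$ is adjacent to $a$ as well. Any vertex of $\sigma\cap V$ is then an apex.

\textbf{Step 2.} \emph{The class $f$ generates.}
Let $u$ be a cocycle inducing an isomorphism $H_1(R;\ZZ)\to\ZZ$, adjusted by a coboundary so that $u(a,b)=0$. On each cone $R_\sigma$ we have $u=\delta\theta_\sigma$ for a unique function $\theta_\sigma$ vanishing at $a$ and $b$. On the edges of a simplex $\sigma$ define
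$$
u'=\begin{cases}
u, & \text{if $\sigma$ misses $V$},\\
0, & \text{if $\sigma$ misses $U$},\\
\delta(\theta_\sigma\cdot 1_U), & \text{if $\sigma$ is crossing}.
\end{cases}
$$
These prescriptions agree on common faces, because $\theta_\sigma$ is unique and $\theta_\sigma\cdot1_U$ equals $\theta_\sigma$ off $V$ and $0$ off $U$. So $u'$ is a cocycle, and $u'=nu$ on $H_1(R;\ZZ)$ for some $n\in\ZZ$.

Take a fine polygon through $a$ and $b$, and let $A$ be its path from $a$ to $b$ along $U$. Then $u(A-[a,b])=\pm u'(f)=\pm n\,u(f)$, so the cycle $A-[a,b]$ represents a multiple of $f$. The edge $[a,b]$ was arbitrary. Given any $1$-cycle, choose a fine polygon through all its vertices and replace each edge by such a path. This changes the class by a multiple of $f$. The result is a cycle in the polygon, so it also represents a multiple of $f$.
\end{proof}

\end{document}
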